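\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ri}{\IR^{\infty}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\person}[1]{\textsc{#1}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{scholium}[theorem]{Scholium}{\bfseries}{\itshape}
\spnewtheorem{myquestion}{Question}{\bfseries}{\itshape}

\begin{document}
\title{Computational Universality of the Real Word Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Universality for the Real Word Problem}
\institute{}
\maketitle

\begin{abstract}
Meer and Ziegler proved that some group with a decidable presentation over
the reals has a word problem as hard as the Halting Problem of
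Blum-Shub-Smale (BSS) machines. Their argument rests on HNN extensions,
amalgamated products and an effective theory of benign subgroups.

We prove the theorem, with its uniform and constant-free refinements, in
half a page. The group has a single family of relators, whose lengths record
running times. Correctness comes down to the fact that two distinct
transpositions commute exactly when they are disjoint.

A variant of the argument makes the generators and the relators
semi-algebraic, with all relators of length at most eight. Both
constructions also work over the complex numbers. This answers three
questions of Meer and Ziegler.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
In the 1950s, \person{Novikov} \cite{Novikov} and \person{Boone}
\cite{Boone} found finitely presented groups in which no Turing machine can
tell whether a given word equals $1$. Proofs of this result have an easy and
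a hard half. It is easy to write down relations that make a certain word
trivial whenever a computation terminates. It is hard to show that the word
stays nontrivial otherwise.

For computation with real numbers, the model of \person{Blum},
\person{Shub} and \person{Smale} \cite{BSS,BCSS} has its own Halting Problem
$\IH$. Finite presentations cannot capture it, because a machine with real
constants can decide any discrete problem. \person{Meer} and
\person{Ziegler} \cite{MZ,MZjournal} therefore admitted generators indexed by
real vectors, and asked that generators and relators form BSS-decidable sets.
They called such groups \emph{algebraically presented} and showed that one of
them has a word problem equivalent to $\IH$.

The purpose of this note is to prove their theorem directly. For the hard
half it suffices to let the generators permute some set so that all relators
act trivially while the word in question does not. This action need not be
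faithful or computable, and it may depend on the word. With so much freedom,
it can be written down in two lines.

\subsection{Relation to Previous Works}
The proof in \cite{MZ} adapts \person{Higman}'s benign subgroups
\cite{Higman} to the BSS model and establishes their closure properties by
means of amalgams and Britton's Lemma. It then attaches a subgroup to each
arithmetic instruction, intersects these along a computation path, and joins
the results over all paths. We know of no earlier proof that avoids free
constructions. All our comparisons and section numbers refer to the preprint
\cite{MZ}; we have not had access to the text of the journal version
\cite{MZjournal}.

Our ingredients are old. The last example in \cite[Section~3.3]{MZ} already
gives a hard word problem with merely \emph{semi}-decidable relators, by an
appeal to Nielsen reduction. Our test words are modelled on that example and
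on the commutator test for membership in \cite[Section~4.3]{MZ}. To make the
relators decidable we pad them, which is \person{Craig}'s trick from logic
\cite{Craig}. Decidable presentations with unsolvable word problem are
familiar in the discrete setting; see \cite[Example~2.4]{GI} and
\cite{Cummins}. Detecting a position by a commutator is a standard device in
wreath products, compare \cite{NN}. Permutations were used to obtain
unsolvable word problems by \person{McKenzie} and \person{Thompson}
\cite{MT}; see also \cite{MS}. What we add is the observation that padding
and one explicit action replace the entire construction of
\cite[Section~4]{MZ}.

Padding relies on relators of unbounded length, which the definition permits
and which \cite{MZ} uses as well. Our second construction shows that a short
proof is possible without them. Its relations follow the pattern of
\cite{Boone} and of \person{Aanderaa} and \person{Cohen} \cite{AC}: one letter
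for each machine rule, and a further letter commuting with all of these. Here
too an explicit action takes the place of Britton's Lemma.

\subsection{Overview}
Sections~\ref{s:BSS} and \ref{s:Groups} fix the definitions and recall why the
word problem is no harder than $\IH$. Section~\ref{s:Hardness} contains the
whole proof of the main theorem. Section~\ref{s:Bounded}, which that proof
does not need, treats relators of bounded length. Section~\ref{s:Conclusion}
returns to the questions raised in \cite{MZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{BSS-Machines and Their Halting Problem} \label{s:BSS}
Write $\ri$ for the set of finite sequences of reals. A \emph{BSS-machine}
$\IM$ is a finite program with instructions labelled $1,2,\ldots$. It works on
cells $0,1,2,\ldots$, each holding a real, and has two address counters $i,j$,
initially $1$. An instruction does one of the following:
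\begin{itemize}
\item apply $+,-,\times$ or $\div$ to two cells and store the result in a
  cell, the three addresses being fixed in the program;
\item store a real \emph{constant} of the program in a fixed cell;
\item branch on whether the content of cell $0$ is $\geq0$;
\item copy cell $j$ to cell $i$;
\item stop.
\end{itemize}
It may also increment or reset the counters. On input
$\bar r=(r_1,\ldots,r_d)$, cells $0,\ldots,d$ initially hold
$d,r_1,\ldots,r_d$ and all others hold $0$. Division by zero counts as not
halting. A machine is \emph{constant-free} if it has no constants besides $0$
and $1$.

\begin{definition}
A set $\IP\subseteq\ri$ is \emph{semi-decidable} if it is the set of inputs on
which some machine halts, and \emph{decidable} if some machine computes its
characteristic function. It is \emph{reducible} to $\IP'$ if
$\IP=g^{-1}(\IP')$ for a computable total map $g$. The \emph{real Halting
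Problem} $\IH\subseteq\ri$ consists of the codes of those machines that halt
on input $0$.
\end{definition}

\begin{fact}[Universal machine \cite{BSS}] \label{f:Universal}
There is a constant-free machine which, given the code of $\IM$ and an input
$\bar r$, simulates $\IM$ on $\bar r$ step by step. In particular, $\IH$ is
semi-decided by a constant-free machine.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Word Problem for Real Groups} \label{s:Groups}
\subsection{Real Presentations}
Let $\langle X\rangle$ be the free group on a set $X$, and
$\langle X|R\rangle$ its quotient by the normal closure of
$R\subseteq\langle X\rangle$. We write $[a,b]=aba^{-1}b^{-1}$. If
$X\subseteq\IR^N$, a word is passed to a machine as the list of its letters
and their exponents $\pm1$. Free reduction is computable, as it only requires
equality tests.

\begin{definition}[\cite{MZ}]
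Let $X\subseteq\IR^N$ be decidable, for some $N\in\IN$. The group
$G=\langle X|R\rangle$ is \emph{algebraically enumerated} if $R$ is
semi-decidable, and \emph{algebraically presented} if $R$ is decidable. Its
\emph{word problem} is the set of words over $X$ that equal $1$ in $G$.
\end{definition}

\subsection{Reducibility \emph{to} the Halting Problem}
The upper bound is due to \cite[Section~3.4]{MZ}. We include its proof so that
both directions of the equivalence with $\IH$ are covered.

\begin{theorem} \label{t:Upper}
The word problem of an algebraically enumerated group is semi-decidable and
reducible to $\IH$.
\end{theorem}
\begin{proof}
A word $w$ equals $1$ in $\langle X|R\rangle$ iff it is freely equal to a
product $\prod_k g_k\rho_k^{\pm1}g_k^{-1}$ with $g_k\in\langle X\rangle$ and
$\rho_k\in R$. Hence some machine $\mathbb V$ halts on a pair $(w,\bar v)$
exactly when $\bar v\in\ri$ lists such a product for $w$. Unrolling $n$ steps
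of $\mathbb V$ turns the statement ``for some $\bar v$ of length at most $n$,
$\mathbb V$ halts on $(w,\bar v)$ within $n$ steps'' into a first-order formula
about $w$ and the constants of $\mathbb V$. By \person{Tarski}'s theorem
\cite{Tarski}, every first-order formula over the ordered field $\IR$ can be
effectively converted into an equivalent quantifier-free one, which a machine
can evaluate. Doing so for $n=1,2,\ldots$ semi-decides the word problem. To
reduce it to $\IH$, map $w$ to the code of a machine that writes down $w$ and
then runs this procedure.
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction \emph{from} the Halting Problem} \label{s:Hardness}

\begin{theorem}[Meer and Ziegler] \label{t:Main}
The real Halting Problem is reducible to the word problem of some
algebraically presented group $\calH$.
\end{theorem}
\begin{proof}
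Let $\IM$ be any machine and $\IP\subseteq\ri$ the set of inputs on which it
halts; the theorem is the case $\IP=\IH$. Take generators
$X:=\{x_r:r\in\IR\}\cup\{y,z\}$, coded by the points $(r,0)$, $(0,1)$, $(0,2)$
of $\IR^2$. For $\bar r=(r_1,\ldots,r_d)$ put
\[
u_{\bar r}\;:=\;x_{r_1}\cdots x_{r_d},\qquad
w_{\bar r}\;:=\;\big[u_{\bar r}\,y\,u_{\bar r}^{-1},\,z\big],
\]
and let $\calH:=\langle X|R\rangle$ with
\[
R\;:=\;\big\{z^n\,w_{\bar r}\,z^{-n}\;:\;n\in\IN,\
\IM\text{ halts on }\bar r\text{ within }n\text{ steps}\big\}.
\]

\smallskip\noindent\emph{The presentation is decidable.}
For $X$ this is clear. Each relator is freely reduced and begins with
$z^nx_{r_1}\cdots x_{r_d}\,y$. So, given a word, reduce it freely and read off
$n$ and $\bar r$, rejecting if it does not begin in this way. Then compare it
with $z^nw_{\bar r}z^{-n}$ and run $\IM$ on $\bar r$ for $n$ steps.

\smallskip\noindent\emph{If $\bar r\in\IP$, then $w_{\bar r}=1$ in $\calH$.}
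Indeed, $w_{\bar r}$ is conjugate to a relator.

\smallskip\noindent\emph{If $\bar r\notin\IP$, then $w_{\bar r}\neq1$ in
$\calH$.}
Let $F$ be the free group on the letters $x_t$, $t\in\IR$, and add two new
points $\alpha,\beta$ to the set $F$. Let each $x_t$ permute
$F\cup\{\alpha,\beta\}$ by left multiplication on $F$, fixing $\alpha$ and
$\beta$. Let $y$ and $z$ act as the transpositions
\[
y=(1\;\;\alpha),\qquad z=(u_{\bar r}\;\;\beta).
\]
For every $\bar s\in\ri$, the word $u_{\bar s}\,y\,u_{\bar s}^{-1}$ then acts
as $(u_{\bar s}\;\;\alpha)$. If $\bar s\neq\bar r$, then
$u_{\bar s}\neq u_{\bar r}$ in $F$. The transposition $(u_{\bar s}\;\;\alpha)$
is thus disjoint from $z$, and $w_{\bar s}$ acts trivially. Since
$\bar r\notin\IP$, it follows that every relator acts trivially, so we have an
action of $\calH$. But $w_{\bar r}$ acts as the commutator of
$(u_{\bar r}\;\;\alpha)$ and $(u_{\bar r}\;\;\beta)$, which is a $3$-cycle.

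\smallskip
Therefore $\bar r\mapsto w_{\bar r}$ reduces $\IP$ to the word problem of
$\calH$.
\qed\end{proof}

The refinements stated at the end of \cite[Section~4.5]{MZ} can be read off
from this proof. The machine $\IM$ entered only through the $n$-step
simulation, and Fact~\ref{f:Universal} performs that simulation given the code
of $\IM$.

\begin{scholium}
For every machine $\IM$, the set it semi-decides reduces to the word problem
of an algebraically presented group $\langle X|R\rangle$ with
$X\subseteq\IR\times\{0,1,2\}$. The set $X$ and the reduction are
constant-free and independent of $\IM$, and inputs of length $d$ are mapped to
words of length $4d+4$. The set $R$ is decidable uniformly in $\IM$, with no
constants beyond those of $\IM$.
\end{scholium}
Choosing a constant-free machine for $\IH$ and adding Theorem~\ref{t:Upper},
we obtain

\begin{corollary}
There is a group, algebraically presented over $\IQ$ (that is, by
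constant-free machines), whose word problem is reducible both to and from
$\IH$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relators of Bounded Length} \label{s:Bounded}
Above, a single relator sums up a whole computation. We now let each relator
describe only one step. Call a presentation \emph{semi-algebraic} if
$X\subseteq\IR^N$, the relators have bounded length, and both $X$ and the sets
of relators of each length are semi-algebraic. Such a presentation is in
particular decidable.

\begin{theorem} \label{t:Bounded}
For every machine $\IM$, the set $\IP$ it semi-decides reduces to the word
problem of a group with a semi-algebraic presentation whose relators have
length at most $8$. The reduction is constant-free, and the presentation is
defined using only the constants of $\IM$.
\end{theorem}

\subsection{Dealing with one cell at a time}
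Split each instruction of $\IM$ into at most three steps, each accessing one
cell: first read the operands, then write the result. A \emph{state}
$q\in Q:=\IR^6$ records the instruction label, the number of the step within
that instruction, the counters $i,j$, and two operands. The initial state is
$q_0=(1,1,1,1,0,0)$. We let every stop instruction lead, in one more step, to
the state $h:=(0,\ldots,0)$. The steps are described by \emph{rules}
\[
\tau=(q,p,a,q',a'):\quad
\text{in state $q$, if cell $p$ holds $a$, write $a'$ there and enter state $q'$.}
\]
Here $q$ determines $p$, the pair $(q,a)$ determines $(q',a')$, and no rule
starts in state $h$.

We allow counters and addresses to be arbitrary reals, which does not affect
the runs from initial configurations. The rules then form a semi-algebraic
subset of $\IR^{15}$. Indeed, for each of the finitely many labels and step
numbers, $p$ is a fixed address or a counter, and $(q',a')$ is a rational
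function of $(q,a)$, up to a sign test. Finally, we add the \emph{erasing
rules} $(h,p,a,h,0)$ for all $p,a\in\IR$. Call the resulting semi-algebraic set
of rules $T$.

Let $A$ be the additive group of finitely supported functions $f:\IR\to\IR$,
viewed as memory contents, and let $\delta_p\in A$ be the indicator function
of $\{p\}$. A \emph{configuration} is an element of $C:=Q\times A$. Let
$K\subseteq C$ be the set of configurations from which the rules can lead to
$(h,0)$. Erasing shows that $K$ contains all configurations in state $h$.
Hence
\begin{equation} \label{e:Input}
\bar r\in\IP\quad\Longleftrightarrow\quad
\big(q_0,\;d\delta_0+r_1\delta_1+\cdots+r_d\delta_d\big)\in K .
\end{equation}
Moreover,
\begin{equation} \label{e:Invariant}
\text{if a rule takes $c$ to $c'$, then}\quad c\in K\iff c'\in K .
\end{equation}
For if $c$ is in state $h$, then so is $c'$, and both lie in $K$. Otherwise
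$c\neq(h,0)$, and $c'$ is the only successor of $c$.

\subsection{The group and its action}
Let $G$ have the generators $x_{p,a}$ ($p,a\in\IR$), $y_q$ ($q\in Q$),
$s_\tau$ ($\tau\in T$) and $z$. With one coordinate marking the type, they form
a semi-algebraic subset of $\IR^{16}$. The relations are
\begin{gather}
x_{p,a}\,x_{p,b}=x_{p,a+b},\qquad [x_{p,a},x_{p',b}]=1,\qquad [y_h,z]=1
\label{e:R1}
\end{gather}
for all $p,p',a,b\in\IR$, and, for every rule $\tau=(q,p,a,q',a')\in T$,
\begin{gather}
[s_\tau,z]=1,\qquad [s_\tau,x_{p',b}]=1\quad(p'\neq p,\ b\in\IR),
\label{e:R2}\\
s_\tau\cdot x_{p,a}\,y_q\,x_{p,a}^{-1}\cdot s_\tau^{-1}
\;=\;x_{p,a'}\,y_{q'}\,x_{p,a'}^{-1}. \label{e:R3}
\end{gather}
The relators have length at most $8$ and form a semi-algebraic set. This
remains true after free reduction, which is a finite case distinction. By
(\ref{e:R1}), the map $f\mapsto x_f:=\prod_p x_{p,f(p)}$ is a well-defined
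homomorphism $A\to G$. For $c=(q,f)$ put $y_c:=x_f\,y_q\,x_f^{-1}$.

\begin{lemma} \label{l:Bounded}
In $G$, the element $y_c$ commutes with $z$ iff $c\in K$.
\end{lemma}
\begin{proof}
Suppose that $\tau=(q,p,a,q',a')$ takes $c$ to $c'$. Then $c=(q,g+a\delta_p)$
and $c'=(q',g+a'\delta_p)$ for some $g\in A$ with $g(p)=0$. By (\ref{e:R2}),
$s_\tau$ commutes with $x_g$, so conjugating (\ref{e:R3}) by $x_g$ gives
$s_\tau y_c s_\tau^{-1}=y_{c'}$. Since $s_\tau$ also commutes with $z$, the
element $y_c$ commutes with $z$ iff $y_{c'}$ does. Now $y_{(h,0)}=y_h$ commutes
with $z$, and hence so does $y_c$ for every $c\in K$.

For the converse, let the generators permute $C\times\{1,2,3\}$ as follows.
\begin{itemize}
\item $x_{p,a}$ adds $a$ to the content of cell $p$.
\item $s_\tau$, for $\tau=(q,p,a,q',a')$, interchanges the values $(q,a)$ and
  $(q',a')$ of the pair (state, content of cell $p$), and changes nothing else.
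\item $y_q$ is the transposition of $((q,0),1)$ and $((q,0),2)$.
\item $z$ interchanges $(c,2)$ and $(c,3)$ for every $c\notin K$, and fixes all
  other points.
\end{itemize}
Then $y_c$ acts as the transposition of $(c,1)$ and $(c,2)$. We check the
relations. The first two in (\ref{e:R1}) are clear, and the third holds because
$(h,0)\in K$. The permutation $s_\tau$ preserves the last coordinate, and by
(\ref{e:Invariant}) it preserves membership in $K$; so it commutes with $z$. It
neither reads nor alters a cell $p'\neq p$, so it commutes with $x_{p',b}$. It
takes $(q,a\delta_p)$ to $(q',a'\delta_p)$, so it conjugates the transposition
at the first configuration into that at the second, which is (\ref{e:R3}).

We thus have an action of $G$. For $c\notin K$, the elements $y_c$ and $z$ act
on $\{c\}\times\{1,2,3\}$ as $(1\;2)$ and $(2\;3)$, so they do not commute.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{t:Bounded}]
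Map $\bar r$ to the word $[\,v\,y_{q_0}v^{-1},z\,]$, where
$v=x_{0,d}\,x_{1,r_1}\cdots x_{d,r_d}$. By (\ref{e:Input}) and
Lemma~\ref{l:Bounded}, it equals $1$ in $G$ iff $\bar r\in\IP$.
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Perspectives} \label{s:Conclusion}
Universality of the real word problem has turned out to need no group theory
beyond the definition of a presentation and the multiplication of
transpositions. The two constructions also bear on the questions in
\cite[Section~5]{MZ}.

Questions~1 and~3 there ask whether the generators can be made semi-algebraic,
and whether the relators can be confined to a finite-dimensional space.
Theorem~\ref{t:Bounded}, applied to $\IP=\IH$, achieves both at once.

Question~2 asks for a group whose word problem is complete over $\IC$. Neither
of our constructions uses the order of $\IR$, except in the branches of $\IM$
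itself. Both therefore apply verbatim to complex machines, which branch on
equality, with ``constructible'' in place of ``semi-algebraic''.
Theorem~\ref{t:Upper} carries over as well, by effective quantifier elimination
for algebraically closed fields.

Question~4 asks for a real version of Higman's Embedding Theorem. If it is read
as embedding algebraically enumerated groups into algebraically presented ones,
padding settles it. Given $\langle X|R\rangle$, add a new generator $e$, and
take as relators $e$ and all words $e^n\rho$ such that a fixed machine
semi-deciding $R$ halts on $\rho$ within $n$ steps. This is a decidable
presentation of the same group. Semi-algebraic presentations thus seem to be
the closer analogue of finite ones, which suggests a sharper form of the
question.

\begin{myquestion}
Does every algebraically enumerated group embed, by a computable map on words,
into a group with a semi-algebraic presentation?
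\end{myquestion}
We have not addressed this, nor Question~5 of \cite{MZ}, which concerns word
problems complete for classes such as $\mathcal{NP}_{\IR}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
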